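\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Bass}[3]{u_{#1,#2}(#3)}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[A closed formula for products of Bass units]{Writing powers of cyclotomic units as products of Bass units by a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Bass and Milnor, the subgroup generated by the Bass units has finite index in $\U(\Z G)$ for every finite abelian group $G$. Jespers, del R\'io and Van Gelder made this constructive: by a double induction, they wrote a power of each cyclotomic unit of $\Q G$ as a product of Bass units. We replace the induction by a closed formula, whose proof uses only the logarithmic series and the M\"obius function. The same computation shows that the Bass-Milnor Theorem, together with the known basis of Bass units, follows directly from Dirichlet's theorem that $L(1,\theta)\ne 0$.
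\end{abstract}

\maketitle

\section{Introduction}

Write $|g|$ for the order of an element $g$ of a finite abelian group $G$, and $\U(R)$ for the unit group of a ring $R$. The Bass units of $\Z G$ are the elements
$$\Bass{k}{m}{g}=(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{|g|}\,(1+g+\dots+g^{|g|-1}),$$
where $g\in G$ and the integers $k,m\ge 1$ satisfy $k^m\equiv 1 \bmod |g|$. They generate a subgroup $B(G)$ of $\U(\Z G)$, and the Bass-Milnor Theorem \cite{Bass} asserts that its index is finite. The purpose of this paper is to give a short proof of this theorem in its constructive form.

We begin with the earlier proofs. The original one settles cyclic groups by means of the Bass Independence Theorem, which rests on a lemma of Franz \cite{Franz}, and passes to abelian groups by K-theory (see also \cite{Sehgal}). The work closest to ours is that of Jespers, del R\'io and Van Gelder \cite{JRV}, who start instead from cyclotomic units.

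For a root of unity $\xi$ and an integer $k$ coprime to its order, put
$$\eta_k(\xi)=\frac{1-\xi^k}{1-\xi}\quad\text{if }\xi\neq 1,\qquad \eta_k(1)=1.$$
Let $\zeta_d$ be a primitive $d$-th root of unity. The cyclotomic units of $\Q(\zeta_d)$ are the numbers $\eta_k(\zeta_d^j)$ with $j\in\Z$ and $\gcd(k,d)=1$. The arithmetic input of \cite{JRV} is the following classical fact \cite[Chapter 8]{Washington}.
\begin{itemize}
\item[(K)] The group $\U(\Z[\zeta_d])$ is finitely generated, and its subgroup generated by the cyclotomic units has finite index.
\end{itemize}
The algebra $\Q G$ is a direct product of fields $\Q(\zeta_{d_i})$, where the $i$-th projection is the linear extension of a character of $G$ with image $\GEN{\zeta_{d_i}}$ \cite{PW}. An element of $\Q G$ is called a cyclotomic unit if one of its coordinates is a cyclotomic unit and all the others are $1$. In view of (K), the Bass-Milnor Theorem comes down to the next statement.

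\begin{proposition}[{\cite[Proposition 1.1]{JRV}}]\label{Main}
If $G$ is a finite abelian group, then each cyclotomic unit of $\Q G$ has a positive power which is a product of Bass units of $\Z G$.
\end{proposition}

The difficulty is that a Bass unit contributes to many simple components at once. In \cite{JRV} the unwanted contributions are cancelled one component at a time. This takes a double induction, on the order of the group and on the order of a character, with two cases and a comparison of the components of $\Q G$ with those of the group algebras of subgroups. The outcome is a recursive algorithm.

We cancel all of them in one step. Let $\psi_p$ be the linear map on $\Q G$ induced by $g\mapsto g^p$, and let $D=\prod_p(p-\psi_p)$, with $p$ running through the prime divisors of $|G|$. Suppose that we want to keep the part of $\Bass{k}{m}{a}$ belonging to an idempotent $e$ and to replace the rest by $1$. We show that the exponents to be given to the Bass units $\Bass{k}{m}{g}$ are, after clearing denominators, the coefficients of
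$$D\bigl(e\cdot D^{-1}(a)\bigr).$$
The proof, in Section~\ref{SectionProof}, involves no induction, no subgroups and no case analysis on $a$. It also gives an explicit power in Proposition~\ref{Main} which depends only on $|G|$. Section~\ref{SectionBasis} is not needed for this. There we show that (K) can be dispensed with too, and we recover the basis of Bass units of \cite[Theorem 3.1]{JRV}.

The reduction to Proposition~\ref{Main} is taken from \cite{JRV}, and our tools are classical. The M\"obius computation in Lemma~\ref{Key} is of the kind that underlies the Artin-Hasse exponential. The operator $1-\psi_p/p$ occurs in the integral $p$-adic logarithm of Oliver and Taylor (see \cite{Oliver}, and \cite{HR} for abelian group rings). Combining cyclotomic numbers of different levels in order to control Euler factors is familiar from the work of Ramachandra \cite{Ramachandra} and Sinnott \cite{Sinnott}, and the use of $L(1,\theta)\neq 0$ in Section~\ref{SectionBasis} follows the pattern of Franz's lemma. What we have not seen elsewhere is the observation that conjugation by $D$ separates the simple components, that is, Lemma~\ref{Formula}.

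\section{A short proof of the Bass-Milnor Theorem}\label{SectionProof}

From now on $G$ is an abelian group of order $n$, and $q$ is the product of the distinct primes dividing $n$. Let $\widehat{G}$ be the group of complex characters of $G$. We extend each $\chi\in\widehat G$ to an algebra homomorphism $\Q G\to\Q(\zeta_n)$. An element of $\Q G$ is determined by its images under these maps. For $r$ coprime to $n$, let $\sigma_r$ be the automorphism of $\Q(\zeta_n)$ with $\sigma_r(\zeta_n)=\zeta_n^r$.

The definition of the Bass units gives
\begin{equation}\label{Projection}
\chi(\Bass{k}{m}{g})=\eta_k(\chi(g))^m\qquad(\chi\in\widehat G).
\end{equation}
It follows that $\Bass{k}{m}{g}^{-1}=\Bass{l}{m}{g^k}$ when $kl\equiv 1\bmod |g|$, so every element of $B(G)$ is a product of Bass units.

Fix $k,m\geq 1$ with $k^m\equiv 1\bmod n$. We record exponents as elements of $\Z G$, by means of the group homomorphism
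$$\beta:(\Z G,+)\longrightarrow B(G),\qquad \beta\Bigl(\sum_{g\in G}x_g\,g\Bigr)=\prod_{g\in G}\Bass{k}{m}{g}^{x_g}.$$
For $t\ge 1$ let $\psi_t$ be the $\Q$-linear map on $\Q G$ with $\psi_t(g)=g^t$ for $g\in G$, and put
$$D=\prod_{p\mid n}(p-\psi_p)=\sum_{t\mid q}\mu(t)\,\frac{q}{t}\,\psi_t .$$
Here $p$ denotes a prime and $\mu$ is the M\"obius function. Clearly $D(\Z G)\subseteq\Z G$. Moreover, $D$ is invertible on $\Q G$. Indeed, $\psi_p$ does not increase the sum of the absolute values of the coefficients, so $p$ is not an eigenvalue of $\psi_p$.

\begin{lemma}\label{Key}
For all $x\in\Z G$ and $\chi\in\widehat G$ we have
\begin{equation}\label{Series}
\chi(\beta(Dx))=\exp\Biggl(mq\sum_{\substack{r\ge 1\\ \gcd(r,n)=1}}\frac{\sigma_r(\chi(x))-\sigma_{kr}(\chi(x))}{r}\Biggr),
\end{equation}
where the series converges when summed in order of increasing $r$. In particular, $\chi(\beta(Dx))$ depends only on the number $\chi(x)$.
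\end{lemma}

\begin{proof}
Both sides take sums to products, so we may assume that $x=g\in G$. Put $\xi=\chi(g)$. If $|z|=1$ and $z\ne 1$, then $\sum_{s\ge 1}z^s/s$ converges to a logarithm of $1/(1-z)$. Hence
$$\eta_k(z)=\exp\Bigl(\sum_{s\ge1}\frac{z^s-z^{ks}}{s}\Bigr)$$
for every $n$-th root of unity $z$; for $z=1$ both sides equal $1$. For $t\mid q$, take $z=\xi^t$ and $r=ts$ to obtain
$$\eta_k(\xi^t)^{q/t}=\exp\Bigl(q\sum_{r\geq 1,\ t\mid r}\frac{\xi^r-\xi^{kr}}{r}\Bigr).$$
Raise this to the power $m\mu(t)$ and multiply over $t\mid q$. By (\ref{Projection}), the left side becomes $\chi(\beta(Dg))$. On the right we add finitely many convergent series term by term. The $r$-th term acquires the factor $\sum_{t\mid\gcd(r,q)}\mu(t)$, which is $1$ if $\gcd(r,n)=1$ and $0$ otherwise.
\end{proof}

The next lemma is the closed formula.

\begin{lemma}\label{Formula}
Let $a\in G$ and let $e$ be an idempotent of $\Q G$. Let $N$ be a positive integer such that both $y=ND^{-1}(a)$ and $ey$ lie in $\Z G$. Then
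$$\beta(D(ey))=1-e+e\,\Bass{k}{m}{a}^N.$$
\end{lemma}

\begin{proof}
Let $\chi\in\widehat G$. Then $\chi(ey)$ equals $\chi(0)$ if $\chi(e)=0$, and equals $\chi(y)$ if $\chi(e)=1$. Since $Dy=Na$, Lemma~\ref{Key} gives
$$\chi(\beta(D(ey)))=
\begin{cases}
\chi(\beta(0))=1, & \text{if }\chi(e)=0;\\
\chi(\beta(Dy))=\chi(\Bass{k}{m}{a})^N, & \text{if }\chi(e)=1.
\end{cases}$$
So the two sides have the same image under every $\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Main}]
Let $u$ have coordinate $\eta_k(\zeta_d^j)$ in the simple component $\Q Ge\cong\Q(\zeta_d)$ and coordinate $1$ elsewhere. Let $\chi$ be the projection onto this component, and pick $a\in G$ with $\chi(a)=\zeta_d^j$. Only the class of $k$ modulo $d$ matters, so by the Chinese Remainder Theorem we may take $k$ positive and coprime to $n$. Let $m=\varphi(n)$, where $\varphi$ is Euler's function. With $N$ and $y$ as in Lemma~\ref{Formula}, equation (\ref{Projection}) yields
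\[
u^{mN}=1-e+e\,\Bass{k}{m}{a}^N=\beta(D(ey))\in B(G).\qedhere
\]
\end{proof}

\begin{theorem}[Bass-Milnor]\label{BM}
For every finite abelian group $G$, the index of $B(G)$ in $\U(\Z G)$ is finite.
\end{theorem}

\begin{proof}
Let $\Oc=\prod_i\Z[\zeta_{d_i}]\subseteq \Q G$, so that $B(G)\subseteq\U(\Z G)\subseteq\U(\Oc)$. By (K) and Proposition~\ref{Main}, the abelian group $\U(\Oc)/B(G)$ is finitely generated and torsion. Hence it is finite.
\end{proof}

Our product uses a single value of $k$, as in \cite[Lemma 2.2]{JRV}, and finding its exponents only requires solving one linear system of size $n$. In fact the solution can be written down. Put $f=\varphi(n)$ and $P(X)=X^{2f}-X^f$. If $n=p^vn'$ with $v\geq 1$ and $p\nmid n'$, then $v\le f$ and $p^f\equiv 1\bmod n'$. Thus $p^{2f}\equiv p^f\bmod n$, and so $P(\psi_p)=0$. The polynomial
$$Q_p(X)=\frac{P(p)-P(X)}{p-X}\in\Z[X]$$
therefore satisfies $(p-\psi_p)Q_p(\psi_p)=P(p)$. Also $ne\in\Z G$, because its coefficients $\sum_{\chi}\chi(e)\chi(g^{-1})$ are rational algebraic integers. So in Lemma~\ref{Formula} one can always take
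$$N=n\prod_{p\mid n}\bigl(p^{2\varphi(n)}-p^{\varphi(n)}\bigr)
\qquad\text{and}\qquad
y=n\Bigl(\prod_{p\mid n}Q_p(\psi_p)\Bigr)(a).$$
The recursive Algorithm~1 of \cite{JRV} can thus be replaced by one instruction: expand $D(ey)=\sum_g x_g\,g$. Then
$$u^{\varphi(n)N}=\prod_{g\in G}\Bass{k}{\varphi(n)}{g}^{x_g}.$$

\section{Logarithms and a basis of Bass units}\label{SectionBasis}

In this section we use neither (K) nor Theorem~\ref{BM}, and we do not assume the rank of $\U(\Z G)$ to be known. We need only (\ref{Projection}), (\ref{Series}) and Dirichlet's theorem \cite[Chapter VI]{Serre}: for every nontrivial character $\theta$ of $\Gamma=\U(\Z/n\Z)$, the series
$$L(1,\theta)=\sum_{r\ge 1,\ \gcd(r,n)=1}\frac{\theta(r)}{r}$$
converges to a nonzero number.

Let $W$ be the real vector space of the functions $w:\widehat G\to\R$ such that
$$w(\chi^{-1})=w(\chi)\quad\text{and}\quad\sum_{r\in\Gamma}w(\chi^r)=0\qquad\text{for all }\chi\in\widehat G.$$
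If $u\in \U(\Z G)$, then $\prod_{r\in\Gamma}\chi^r(u)$ is the norm of a unit of $\Z[\zeta_n]$, hence is $\pm1$. So we have a homomorphism
$$\lambda:\U(\Z G)\longrightarrow W,\qquad\lambda(u)(\chi)=\log|\chi(u)|.$$

\begin{lemma}\label{Span}
The set $\lambda(B(G))$ spans $W$.
\end{lemma}

\begin{proof}
Let $w\in W$ be orthogonal to $\lambda(B(G))$ for the standard inner product, and put $F(g)=\sum_\chi w(\chi)\chi(g)$. As the characters of $G$ are linearly independent, $w=0$ will follow once we show that $F(g)=0$ for each $g\in G$.

Fix $g$. The two conditions defining $W$ show that $F$ is real valued and that $\sum_{r\in\Gamma}F(g^r)=0$. Hence we can write
$$F(g^r)=\sum_{\theta\ne 1}c_\theta\,\theta(r)\qquad(r\in\Gamma),$$
where $\theta$ runs through the nontrivial characters of $\Gamma$. For $k$ coprime to $n$, apply (\ref{Series}) with $x=g$ and $m=\varphi(n)$. The orthogonality of $w$ and $\lambda(\beta(Dg))$ reads
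$$0=\sum_{r\geq 1,\ \gcd(r,n)=1}\frac{F(g^r)-F(g^{kr})}{r}=\sum_{\theta\ne1}c_\theta\,L(1,\theta)\,(1-\theta(k)).$$
This holds for all $k\in\Gamma$, and the functions $1-\theta$ with $\theta\neq 1$ are linearly independent. Since $L(1,\theta)\ne0$, every $c_\theta$ is zero. Thus $F(g)=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{JRV}}]\label{Basis}
Let $G$ be a finite abelian group and fix a generator $a_C$ of each cyclic subgroup $C$. For each pair $(C,k)$ with $1<k<|C|/2$ and $\gcd(k,|C|)=1$, fix $m_{k,C}\ge1$ with $k^{m_{k,C}}\equiv1\bmod|C|$. Then the family $\Bc$ of the units $\Bass{k}{m_{k,C}}{a_C}$ is multiplicatively independent, and $\GEN{\Bc}$ has finite index in $\U(\Z G)$. Moreover, every Bass unit has a positive power which is a product of powers of at most two members of $\Bc$.
\end{theorem}

\begin{proof}
For $g\in G$ define $\ell(g):\widehat G\to\R$ by $\ell(g)(\chi)=\log|1-\chi(g)|$ if $\chi(g)\ne1$, and $\ell(g)(\chi)=0$ otherwise. Then $\ell(g^{-1})=\ell(g)$ and, by (\ref{Projection}),
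$$\lambda(\Bass{k}{m}{g})=m\bigl(\ell(g^k)-\ell(g)\bigr).$$
This is zero if $|g|\le2$. Otherwise let $C=\GEN{g}$, and write $g^k=a_C^{\pm k_0}$ and $g=a_C^{\pm k_1}$ with $1\le k_0,k_1<|C|/2$. Both $k_0$ and $k_1$ are coprime to $|C|$, and
$$\ell(g^k)-\ell(g)=\bigl(\ell(a_C^{k_0})-\ell(a_C)\bigr)-\bigl(\ell(a_C^{k_1})-\ell(a_C)\bigr).$$
So the image of any Bass unit is a rational combination of at most two members of $\lambda(\Bc)$. By Lemma~\ref{Span}, $\lambda(\Bc)$ spans $W$.

Each orbit of $\Gamma$ on $\widehat G$ is the set of generators of a cyclic subgroup, of order $d$ say. It contributes $\varphi(d)/2-1$ to $\dim W$ if $d>2$, and nothing otherwise. Since $\widehat G\cong G$, the dimension of $W$ is the number of pairs $(C,k)$. Hence the family $\lambda(\Bc)$ is a basis of $W$, and $\Bc$ is multiplicatively independent.

The coefficients of a unit $u$ of $\Z G$ are the integers $\frac1n\sum_\chi\chi(u)\chi(g^{-1})$, so $\lambda$ maps only finitely many units into any bounded set. Every coset of $\GEN{\Bc}$ contains a unit whose image lies in the parallelepiped spanned by $\lambda(\Bc)$. Therefore there are finitely many cosets. The kernel of $\lambda$ is finite for the same reason, so the last assertion follows from the first paragraph.
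\end{proof}

\end{document}
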